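\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbb P}
\def\F{\mathbb F}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\PG{{\rm PG}}
\def\ch{{\rm ch}}
\begin{document}
\title{On long arcs and their envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segre asked how large an arc in $\PG(k-1,q)$ must be in order to lie on a
normal rational curve. Over a prime field, counting the points of the envelope
of tangents shows that about $\frac{44}{45}p+k$ points suffice. Here it is shown
that $(\frac23+\epsilon)p+k$ points suffice, once $k$ and $p$ exceed constants
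depending only on $\epsilon$. The proof starts from the first-order expansion
of the envelope along a line. For $q$ even, the same expansion gives a local
form of the MDS conjecture: a $k\times m$ matrix of full rank, with $k,m\ge4$
and $k+m=q+2$, has a vanishing minor of order at most four.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

An {\em arc} in $\PG(k-1,q)$ is a set of points any $k$ of which are
independent. Arcs of size $n$ correspond to linear $[n,k]$ MDS codes, and those
lying on a normal rational curve correspond to generalized Reed--Solomon codes.
Segre \cite{s1} posed three problems: to find the largest size of an arc, to
decide when every $(q+1)$-arc is a normal rational curve, and to find the size
beyond which every arc lies on such a curve.

The first problem is the subject of the MDS conjecture. It was solved for prime
fields by Ball \cite{b}, for $q$ even by Chen and Huang \cite{ch} and
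independently by Kumar (see \cite{ch}), and recently for all $q$
\cite{five}, \cite{all}. For the second problem, see \cite{b}, \cite{bl},
\cite{two}.

The third problem is open. It is one of the reasons for studying plane curves
with many rational points, as in \cite{hk}, \cite{hk1} and in the paper of
Cossidente, Hirschfeld, Korchm\'aros and Torres \cite{chkt}. Indeed, the
tangents of a large plane arc are rational points of a curve of small degree,
its {\em envelope}. By applying the St\"ohr--Voloch bound to this curve,
Voloch \cite{v} showed that, for $p$ an odd prime, an arc in $\PG(2,p)$ with
more than $\frac{44}{45}p+\frac89$ points lies on a conic. By projection,
$\frac{44}{45}p+k$ points force an arc in $\PG(k-1,p)$ onto a normal rational
curve. In the other direction, elliptic curves carry arcs with about
$\frac12p$ points (Remark \ref{example}).

Our main result, proved in \S\ref{s5}, closes about two thirds of this gap in
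all sufficiently large dimensions.

\begin{theorem}\label{thm1}
For each $\epsilon>0$ there are constants $k_0$ and $p_0$ such that, for
$k\ge k_0$ and every prime $p\ge p_0$, an arc in $\PG(k-1,p)$ of size
$$
n\ge\left(\tfrac23+\epsilon\right)p+k
$$
lies on a normal rational curve.
\end{theorem}

So an MDS code over $\F_p$ of dimension at least $k_0$ and redundancy at least
$(\frac23+\epsilon)p$ is a generalized Reed--Solomon code. The proof gives
$k_0=O(\epsilon^{-14})$, but no explicit $p_0$. We expect the best constant to be
$\frac12$, and we do not reach it: the identity of \S\ref{s3} is empty below
$\frac23$.

No points on the envelope are counted. Its expansion along a line gives linear
relations among the points of the arc (\S\ref{s3}). These relations make a
vector bundle on the plane unstable, and this puts a positive proportion of
each plane projection of the arc on a curve of bounded degree (\S\ref{s4}).
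The use of Chern classes to force instability goes back to Bogomolov; see
\cite{hl}. Curves of low degree through plane projections are also used in
\cite{two}, for $(q+1)$-arcs with $q$ even.

For $q$ even, the identity of \S\ref{s3} holds down to $\frac12q$. It leads in
\S\ref{s6} to our second result.

\begin{theorem}\label{thm2}
Let $q$ be even, and let $k,m\ge4$ with $k+m=q+2$. Every $k\times m$ matrix of
full rank over $\F_q$ has a vanishing minor of order at most $4$.
\end{theorem}

The MDS conjecture for $q$ even is the assertion that a minor of {\em some} order
vanishes. What is added here is the absolute bound on the order. Its proof
also replaces one dependent set of columns by an inverse polynomial
proportion of all sets.

\begin{corollary}\label{cor1}
Let $q$ be even, $4\le k\le q-2$ and $n\ge q+2$. In every $k\times n$ matrix
over $\F_q$, at least $q^{-5}\binom nk$ of the $k\times k$ minors vanish.
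\end{corollary}

\noindent{\bf Convention.} Points of an arc are represented by vectors, and
curves may be singular. We put $e=1$ for $q$ even and $e=2$ for $q$ odd, and we
always assume that $q>2$.

\section{Background}\label{s2}

Projecting an arc from at most $k-3$ of its points gives an arc with the same
value of $n-k$. The following known results are used.

\begin{enumerate}
\item\label{env} (Segre \cite{s2}; see \cite[Ch.~10]{h}, \cite{bl}.) Let a
plane arc have $q+2-t\ge et+2$ points, so that $t$ tangents pass through each of
them. There is a form $\phi$ of degree $et$ on the dual plane whose restriction
to the pencil of lines through any point of the arc vanishes exactly at the
$t$ tangents, each with multiplicity $e$.

\item\label{proj} (See \cite{bl}.) Let $k\ge4$, $q\ge k+1$, and let $A$ be a
$(k-2)$-subset of an arc in $\PG(k-1,q)$. If the projection from each
$(k-3)$-subset of $A$ lies on a conic, then the arc lies on a normal rational
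curve. Such a curve is determined by any $k+2$ of its points.

\item\label{bog} A slope-stable torsion-free sheaf $\cF$ of rank $r$ and slope
$\mu$ on $\P^2$ satisfies $\ch_2(\cF)\le\frac12r\mu^2$. This holds over any
algebraically closed field, since stability and Serre duality give
$r^2+2r\,\ch_2-c_1^2=\chi(\cF,\cF)\le1$.

\item\label{stan} (Stanley \cite{st}; see \cite{z} for a proof over any field.)
The Hilbert function of a graded Artinian Gorenstein quotient of a polynomial
ring in three variables is symmetric and unimodal.
\end{enumerate}

\section{The envelope along a line}\label{s3}

Let $x_1,\dots,x_N\in\F_q$ be distinct, let $t=q+1-N$, and suppose that $N>et$. Put
$$
g(x)=\prod_i(x-x_i)\,,\qquad f(x)=(x^q-x)/g(x)\,.
$$
Then $\deg f=t-1$ and $f(x_i)g'(x_i)=-1$. As the elements of $\F_q$ sum to zero,
\begin{equation}\label{eq3.1}
\frac{f'(x_i)}{f(x_i)}=-\sum_{j\ne i}\frac1{x_i-x_j}\,.
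\end{equation}

\begin{lemma}\label{lem3.1}
If $(0,0,1)$ and the points $w_i=(1,x_i,y_i)$ form an arc, then there is a
polynomial $\psi$ of degree less than $et$ such that
$$
\psi(x_i)=f(x_i)^e\sum_{j\ne i}\frac{y_j}{x_i-x_j}\qquad(i=1,\dots,N)\,.
$$
\end{lemma}

\begin{proof}
Take $(x,z)$ as affine coordinates of the line $X_1+zX_2=xX_0$. This line
contains $(0,0,1)$ when $z=0$, and contains $w_i$ when $x=x_i+y_iz$. By
\S\ref{s2}(\ref{env}), the envelope can be scaled so that $\phi(x,0)=f(x)^e$.

On the $q$ lines through $w_i$ that miss $(0,0,1)$, the parameter $1/z$ takes
each value in $\F_q$ once. On the secant $w_iw_j$ its value is
$-(y_i-y_j)/(x_i-x_j)$. The logarithmic derivative of $\phi(x_i+y_iz,z)$ at
$z=0$ is $-e$ times the sum of $1/z$ over the tangents at $w_i$. Therefore
$$
e\,y_i\frac{f'(x_i)}{f(x_i)}+\frac{\phi_z(x_i,0)}{f(x_i)^e}
=-e\sum_{j\ne i}\frac{y_i-y_j}{x_i-x_j}\,.
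$$
The terms in $y_i$ cancel by (\ref{eq3.1}), and $\psi=\phi_z(x,0)/e$ is as
required.
\end{proof}

\begin{proposition}\label{key}
Let $A$ consist of the last $k-2$ standard basis vectors of $\F_q^k$, and let
$w_i=(1,x_i,\dots)$ for $i=1,\dots,N$. Suppose that, for each $a\in A$, the
points $a,w_1,\dots,w_N$ project from $A\setminus\{a\}$ to a plane arc. Then
$$
\sum_i(f^{e+1}h)'(x_i)\,w_i=0
$$
for every polynomial $h$ of degree less than $N-et$.
\end{proposition}

\begin{proof}
Put $G=f^{e+1}h$. Then $\deg G\le q-2$, and both $G$ and $G'$ vanish at the
roots of $f$. A polynomial of degree at most $q-2$ sums to zero over $\F_q$.
Applied to $G'$ and $xG'$, this settles the first two coordinates. Applied to
$(G(x)-G(x_j))/(x-x_j)$, it gives
$$
\sum_{i\ne j}\frac{G(x_i)}{x_i-x_j}=-G'(x_j)\,.
$$
Let $y_i$ be any other fixed coordinate of $w_i$, and take $\psi$ from Lemma
\ref{lem3.1}. Since $\deg(\psi h)\le N-2$, Lagrange interpolation shows that
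$$
0=\sum_i\frac{\psi(x_i)h(x_i)}{g'(x_i)}
=-\sum_jy_j\sum_{i\ne j}\frac{G(x_i)}{x_i-x_j}=\sum_jy_jG'(x_j)\,.\qedhere
$$
\end{proof}

The proposition applies to any $k-2$ points of an arc of size $N+k-2$, provided
that $et<N\le q$. It is enough to take for $X_0=0$ a hyperplane that meets the
arc in just these $k-2$ points.

\section{Plane projections of long arcs}\label{s4}

The notation for this section is as follows:
\begin{enumerate}
\item[(a)] $0<\epsilon<\frac13$ and $\delta=\epsilon^2$;
\item[(b)] $c=\lceil5/\delta\rceil$, $c'=\lceil15c^2/\delta\rceil$ and $I=c+c'$;
\item[(c)] $k>3(I+1)^2/\delta$ is fixed, and $p$ is a prime which is large in
terms of $k$ and $\epsilon$;
\item[(d)] $\F=\bar\F_p$ and $V=\F^k$;
\item[(e)] $\cA$ is an arc in $\PG(k-1,p)$ of size
$n\ge(\frac23+\epsilon)p+k$, $D$ is a $(k-3)$-subset of $\cA$, and
$S=\cA\setminus D$.
\end{enumerate}
Put $s=\#S$, $N=s-1$, $t=p+1-N$ and $R=N-2t$. A plane arc has at most $p+1$
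points, so
$$
3\epsilon p\le R\le s\le p+1\,.
$$

\begin{theorem}\label{thm4}
At least $\delta p/(2c)$ points of the projection of $S$ from $D$ lie on a
plane curve over $\F$ of degree at most $c$.
\end{theorem}

It is essential that $c$ does not depend on $k$.

The hyperplanes containing $D$ form a projective plane over $\F$. Those which
also contain $w\in S$ form a line $\ell_w$, and no three of these lines are
concurrent. Define $\cK$ by
$$
0\to\cK\to V^*\otimes\cO\to\bigoplus_{w\in S}\cO_{2\ell_w}\to0\,,
\qquad b\mapsto(b(w))_w\,.
$$
The map on the right is onto because any two vectors of $S$ are independent. So
$\cK$ is a vector bundle with $c_1=-2s$ and $\ch_2=2s$.

\begin{lemma}\label{lem4.1}
The bundle $\cK$ has a torsion-free quotient of slope at most $-2\delta p$.
\end{lemma}

\begin{proof}
(a) Fix $y\in S$, put $v_w=\ell_y\cap\ell_w$, and let $\cK_y$ be the kernel of
$V^*\otimes\cO_{\ell_y}\to\bigoplus_{w\ne y}\cO_{2v_w}$. Apply Proposition
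\ref{key} with $A=D\cup\{y\}$. Then $x$ is an affine coordinate on $\ell_y$, and
the non-zero functional
$$
(h_w)_w\mapsto\sum_{w\ne y}(f^3h_w)'(x_w)
$$
on $\bigoplus\cO_{2v_w}$ kills the image of
$V^*\otimes H^0(\cO_{\ell_y}(R-1))$. Hence $H^1(\cK_y(R-1))\ne0$, and $\cK_y$
has a quotient $\cO_{\ell_y}(-a_y)$ with $a_y>R$.

The image of $\cK$ in $V^*\otimes\cO_{\ell_y}$ is the kernel of the surjection
$\cK_y\to\cO_{\ell_y}$ given by $b\mapsto b(y)$; near $v_w$, this is seen in a basis
of $V$ containing $y$ and $w$. There is no non-zero map
$\cO_{\ell_y}\to\cO_{\ell_y}(-a_y)$. So the induced map
$\cK\to\cO_{\ell_y}(-a_y)$ is non-zero.

(b) Let $\cK'$ be the common kernel of these maps for $R$ different points $y$.
Then $\cK/\cK'$ has finite colength in $\bigoplus\cO_{\ell_y}(-a_y)$, and
$\ch_2(\cO_{\ell_y}(-a_y))=-a_y-\frac12$. Thus
$$
c_1(\cK')=-2s-R\,,\qquad\ch_2(\cK')\ge R^2\,.
$$
Refine the Harder--Narasimhan filtration of $\cK'$ to one with stable
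torsion-free factors, of ranks $r_i$ and slopes $-\nu_i$. As $\cK'$ lies in a
trivial bundle, $0\le\nu_1\le\nu_2\le\cdots$. By \S\ref{s2}(\ref{bog}),
$$
\sum r_i\nu_i\le3s\,,\qquad\sum r_i\nu_i^2\ge2R^2\,.
$$
Let $-\eta<0$ be the least slope of a torsion-free quotient of $\cK$, and let $\cN$
be the term of the filtration made of the factors with $\nu_i\le\eta$. The
inequality $c_1(\cK/\cN)\ge-\eta\,{\rm rank}(\cK/\cN)$ reads
$$
\sum_{\nu_i>\eta}r_i(\nu_i-\eta)\le R\,.
$$
In particular, $\nu_i\le\eta+R$ for all $i$. Hence
$$
2R^2\le\sum r_i\nu_i^2\le3s\eta+(\eta+R)R\le4s\eta+R^2\,,
$$
and $\eta\ge R^2/(4s)\ge2\delta p$.
\end{proof}

Now choose general coordinates over $\F$ in $V/\langle D\rangle$, and scale
each $w\in S$ so that its image is $(1,x_w,y_w)$. As in \S\ref{s3}, the line
$\ell_w$ is $x=x_w+y_wz$. Put
$$
K=\F(z)\,,\qquad a_w=x_w+y_wz\,,\qquad H=\prod_{w\in S}(x-a_w)^2\,.
$$
The $a_w$ are distinct elements of $K$. The {\em degree} of an element of
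$K(x)$ is minus its order at $x=\infty$, and that of a vector is the largest
degree of its coordinates. A {\em polar part at $w$} is a $K$-linear combination of
$(x-a_w)^{-1}$ and $(x-a_w)^{-2}$.

\begin{lemma}\label{lem4.2}
There are polar parts $r_w$, not all zero, such that $u=\sum_wr_w\,w$ has
degree at most $-2\delta p$.
\end{lemma}

\begin{proof}
The generic line of the pencil $z={\rm const}$ is a projective line over $K$.
It avoids the finitely many points where the quotient in Lemma \ref{lem4.1} is
not locally free. So the restriction of $\cK$ to it has a summand $\cO(-d)$
with $d\ge2\delta p$. Since $H^1(\cO(-2))\ne0$, the map
$$
V^*\otimes K[x]_{\le d-2}\to\bigoplus_wK[x]/(x-a_w)^2
$$
is not onto. Write a non-zero functional killing its image as
$(h_w)\mapsto\sum{\rm Res}_{a_w}(r_wh_w\,dx)$. By the residue theorem,
$x^ju\,dx$ has no residue at infinity for $0\le j\le d-2$. So $\deg u\le-d$.
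\end{proof}

The next step converts this relation in $V$ into relations involving only the
plane coordinates. This is where $k$ has to be large.

\begin{lemma}\label{lem4.3}
There are polar parts $\rho_w$, not all zero, such that
$\sum_wy_w^{\,l}\rho_w$ has degree at most $-\delta p$ for $l=0,\dots,I$.
\end{lemma}

\begin{proof}
Let $U$ be the $K$-space of all $b\in V^*\otimes K[x]$ of degree at most
$\delta p$, and put
$$
U_i=\{b\in U:\ b(\partial_x^\alpha\partial_z^\beta u)=0
\text{ whenever }\alpha+\beta\le i\}\,.
$$
By Leibniz's rule, $U_i$ is unchanged if $u$ is multiplied by a non-zero
element of $K(x)$. The vector $Hu$ and its derivatives are polynomials in $x$ of
degree less than $2s$. So $U_I$ has codimension at most $3(I+1)^2p$ in $U$.
Since $\dim U\ge k\delta p$, it follows that $U_I\ne0$.

Also, $\partial_xU_I\subseteq U_{I-1}$. Suppose that $U_{I-1}=U_I$. Then $U_I$
is stable under $\partial_x$. As all degrees are less than $p$, it contains some
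$b\ne0$ independent of $x$. From $b(u)=0$ we get $b(w)=0$ whenever $r_w\ne0$.
By Lemma \ref{lem4.2} there are at least $\delta p\ge k$ such points $w$. They
span $V$, a contradiction.

So there is some $b\in U_{I-1}\setminus U_I$. The functions
$$
\tau_l=b(\partial_x^{I-l}\partial_z^lu)\qquad(l=0,\dots,I)
$$
are not all zero, have degree at most $-\delta p$, and have poles only at those
$a_w$ for which $r_w\ne0$.

Fix such a $w$, and let $m\in\{1,2\}$ be the order of the pole of $r_w$. Both
derivations preserve the local ring of $K[x]$ at $a_w$. Write
$$
v=u/r_w=w+(x-a_w)^mv_1\,,
$$
with $v_1$ regular at $a_w$. The derivatives of $v$ of order less than $I$ are
killed by $b$, and $b(\partial_x^{I-l}\partial_z^lv)=\tau_l/r_w$. So the pole of
$\tau_l$ at $a_w$ has order at most $m$.

The derivation $\nabla=\partial_z+y_w\partial_x$ kills $x-a_w$, whence
$\nabla v=(x-a_w)^m\nabla v_1$. In particular, $b$ kills the derivatives of
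$\nabla v_1$ of order at most $I-2$. For $l<I$, apply
$\partial_x^{I-1-l}\partial_z^l$ and then $b$. The result is
$$
(\tau_{l+1}+y_w\tau_l)/r_w
=(x-a_w)^m\,b(\partial_x^{I-1-l}\partial_z^l\nabla v_1)\,,
$$
so $\tau_{l+1}+y_w\tau_l$ is regular at $a_w$. If $\rho_w$ is the polar part of
$\tau_0$ at $a_w$, we conclude that $\tau_l=\sum_w(-y_w)^l\rho_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $T=\{w:\rho_w\ne0\}$. The case $l=0$ of Lemma \ref{lem4.3} gives
$\#T\ge\delta p/2$. For $P\in K(x)[Y]$, put
$$
\Lambda(P)=\sum_wP(x,y_w)\rho_w\,.
$$
This map is $K(x)$-linear.

(a) Suppose that $P\in K[x,Y]$ has $\deg_xP<\delta p$ and $\deg_YP\le I$. Then
$\Lambda(P)$ has negative degree. So $\Lambda(P)=0$ if and only if each
$P(x,y_w)\rho_w$ is regular at $a_w$. In that case, $P(a_w,y_w)=0$ for all
$w\in T$, and $\Lambda(Y^lP)=0$ as long as $l+\deg_YP\le I$.

If $\deg_xP\le m$, then $H\Lambda(P)$ is a polynomial of degree less than
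$2s+m$. Counting coefficients, we find non-zero $P_1,P_2\in K[x,Y]$ in the
kernel of $\Lambda$ with
$$
\deg_YP_1\le c,\quad\deg_xP_1\le\lceil2s/c\rceil,\qquad
\deg_YP_2\le c',\quad\deg_xP_2\le\lceil2s/c'\rceil\,.
$$
Both degrees in $x$ are less than $\delta p$. The greatest common divisor of
$P_1$ and $P_2$ in $K(x)[Y]$ is a $K(x)$-linear combination of polynomials
$Y^lP_1$ and $Y^lP_2$ of degree at most $I$ in $Y$. So it is killed by $\Lambda$.

Take this divisor primitive in $K[x][Y]$. It divides $P_1$ and $P_2$, has at
most $c$ irreducible factors, and vanishes at $(a_w,y_w)$ for all $w\in T$.
Hence there is an irreducible $P\in K[x,Y]$, with $1\le\deg_YP\le c$ and
$\deg_xP\le\lceil2s/c'\rceil$, such that
\begin{equation}\label{eq4.1}
P(x_w+y_wz,\,y_w)=0
\end{equation}
for at least $\delta p/(2c)$ points $w$.

(b) Let $\Delta=\partial_z+Y\partial_x$. Differentiating (\ref{eq4.1}) with
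respect to $z$ shows that $\Delta P$ vanishes at the same points. The resultant
of $P$ and $\Delta P$ with respect to $Y$ has degree at most
$$
(2c+1)\lceil2s/c'\rceil<\delta p/(2c)\,,
$$
and so $P$ divides $\Delta P$.

Let $B(Y)$ be the coefficient of the highest power of $x$ in $P$, and scale $P$
so that $B$ is monic. Then $\Delta P/P$ lies in $K[Y]$, and its product with $B$
is $\partial_zB$, which has smaller degree than $B$. Therefore $\Delta P=0$.

(c) Write $P=G(x-zY,Y)$. The equation $\Delta P=0$ says that $G$ has its
coefficients in $\F(z^p)$. Let $G_d$ be the homogeneous part of $G$ of highest
degree. The coefficient of $x^0Y^d$ in $P$ is $G_d(-z,1)$. This is not zero,
because $G$ has degree less than $p$ in its first variable, while $z$ has degree
$p$ over $\F(z^p)$. Hence $d\le c$.

Equation (\ref{eq4.1}) now reads $G(x_w,y_w)=0$. Expanding the coefficients of
$G$ in a basis of $\F(z^p)$ over $\F$ gives the required curve.
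\end{proof}

\section{Proof of the main result}\label{s5}

Two classical facts about curves over an algebraically closed field of
characteristic zero are needed. The first is a case of a theorem of Segre; see
\cite{cc}.

\begin{lemma}\label{lem5.1}
Let a reduced curve in $\P^j$, $j\ge3$, have no component in a plane. Then
projection from a point is generically injective on the curve, except for
finitely many centres.
\end{lemma}

\begin{proof}
Otherwise there are components $\cX,\cY$, possibly equal, and infinitely many
centres, each collinear with a one-parameter family of pairs in
$\cX\times\cY$. Different centres give different families. The tangents at a
general pair of such a family lie in a tangent plane of the projecting cone.
These pairs are dense in $\cX\times\cY$, so all tangents of $\cX$ meet a fixed
tangent of $\cY$. Projection from this line has zero differential on $\cX$, and
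so $\cX$ lies in a plane.
\end{proof}

\begin{lemma}\label{lem5.2}
The projection of an irreducible plane curve of degree $d+1\ge3$ from a general
point of the curve has monodromy group $S_d$.
\end{lemma}

\begin{proof}
The line sections have monodromy group $S_{d+1}$ \cite[Ch.~III, \S1]{acgh}. So,
over the variety of pairs consisting of a point of the curve and a line through
it, the other $d$ points have monodromy group $S_d$. Restriction to the pencil
at a general point gives a normal subgroup. That pencil contains a simple
tangent at another point, so the subgroup contains a transposition.
\end{proof}

We turn to Theorem \ref{thm1}. We may assume that $\epsilon<\frac13$. Fix
$k=k_0$ as in \S\ref{s4}(c); note that $k>2c$. It is enough to treat this value
of $k$, since the larger ones follow by projection and \S\ref{s2}(\ref{proj}).
Suppose that there are counterexamples $\cA_p$ for infinitely many primes $p$.

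Take a non-principal ultrafilter on these primes; limits and the words
``almost all $p$'' refer to it. The ultraproduct $\Omega$ of the fields
$\bar\F_p$ is algebraically closed of characteristic zero, and the ultraproduct
$\cA^*$ of the $\cA_p$ is an arc in $\P^{k-1}(\Omega)$. A constructible set $Y$
over $\Omega$ comes from sets $Y_p$, and
$$
\mu(Y)=\lim_p\ \#(Y_p\cap\cA_p)/\#\cA_p
$$
is finitely additive. For an irreducible subvariety $\cX$, let $m(\cX)$ be the
infimum of $\mu$ over its non-empty open subsets. Call $\cX$ a {\em carrier} if
$m(\cX)>0$. By Noetherian induction,
\begin{equation}\label{eq5.1}
\mu(Y)=\sum_{\cX\subseteq Y}m(\cX)\qquad\text{for every closed set }Y\,.
\end{equation}
The points of $\cA^*$ are dense in each carrier. No carrier lies in a
hyperplane, since hyperplanes have measure zero.

\begin{lemma}\label{lem5.3}
There is exactly one carrier $\cX$. It is a curve, and $\mu(\cX)=1$.
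\end{lemma}

\begin{proof}
Take any finite set of carriers whose masses $m$ have sum greater than
$1-\delta/(2c)$. By Theorem \ref{thm4} and (\ref{eq5.1}), the projection from any
$k-3$ points of $\cA^*$ maps one of these carriers into a plane curve of
degree at most $c$.

Choose the $k-3$ points one at a time, each general on a prescribed carrier of
the set, and follow the successive projections. A proper subvariety loses
dimension only when the centre is one of its vertices. The vertices form a
proper linear subspace, which a general centre avoids. So carriers of dimension at
least two dominate the final plane. By Lemma \ref{lem5.1}, the carriers that are
curves are mapped birationally and remain distinct. At each step, the degree of
such a curve drops by one if it is the prescribed carrier, and is otherwise
unchanged. Its initial degree is at least $k-1$.

First take all the points on one carrier $\cY$. As $k-1>c$, the carrier mapped
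into a curve of degree at most $c$ can only be $\cY$. So every carrier is a
curve. If there were two, we could divide the points as evenly as possible
between them. Every image would then have degree at least $k/2>c$, which is
impossible. The last assertion follows from (\ref{eq5.1}).
\end{proof}

For almost all $p$, the curve $\cX_p$ is irreducible and non-degenerate, has
the same degree as $\cX$, and contains all but $o(p)$ points of $\cA_p$. Its
Frobenius conjugate contains the same rational points, so by B\'ezout's theorem
it is defined over $\F_p$.

\begin{lemma}\label{lem5.4}
The curve $\cX$ has degree $k-1$.
\end{lemma}

\begin{proof}
Let $A$ consist of $k-2$ general points of $\cA^*\cap\cX$. The hyperplanes
through $A$ define a function on $\cX$ of degree $d=\deg\cX-k+2$. Suppose that
$d\ge2$. By Lemmas \ref{lem5.1} and \ref{lem5.2}, its monodromy group is $S_d$.
This means that the $d$-fold fibre product, with its diagonals removed, is
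irreducible. So, for almost all $p$, we obtain a function on $\cX_p$ of degree $d$,
defined over $\F_p$, with geometric monodromy group $S_d$.

Its Galois closure has bounded genus. By the Chebotarev density theorem for
function fields \cite[Ch.~6]{fj}, the number of values that it takes at rational
points is $\theta p+O(\sqrt p)$, where $\theta$ is the proportion of elements of
$S_d$ having a fixed point:
$$
\theta=1-\frac1{2!}+\frac1{3!}-\dots\pm\frac1{d!}\le\frac23\,.
$$
But a hyperplane through $k-2$ points of an arc contains at most one more. So
the function takes at least $(\frac23+\epsilon-o(1))p$ values, a contradiction.
\end{proof}

Hence $\cX_p$ is a normal rational curve for almost all $p$. Put
$\cA'=\cA_p\cap\cX_p$, and take $w\in\cA_p\setminus\cA'$. The projection of
$\cA'$ from any $k-3$ of its points consists of more than $(p+3)/2$ points of a
conic. A point off the conic lies on at most $(p+3)/2$ lines through its rational
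points, and so it lies on a secant of this set. Therefore $w$ projects to a point of the conic.
By \S\ref{s2}(\ref{proj}), the arc $\cA'\cup\{w\}$ lies on a normal rational
curve, which must be $\cX_p$. This contradicts the choice of $w$, and Theorem
\ref{thm1} is proved.

\begin{remark}\label{example}
A standard example shows that $\frac23$ cannot be replaced by a constant less
than $\frac12$. Take an elliptic curve over $\F_p$ with $p+1$ rational points, a
subgroup of index two, and a rational point $P$ outside it. Embed the curve by
$|(k-1)O+P|$. Then $k$ distinct points are dependent only if their sum is $P$.
So the subgroup is an arc of size $(p+1)/2$. For $k\le(p-7)/2$, its plane
projections have at least seven points on an irreducible cubic, and so lie on no conic.
\end{remark}

\section{Fields of even order}\label{s6}

Let $q=2Q$ be even. For a vector $v$, let $v^{(Q)}$ be obtained by raising its
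coordinates to the $Q$-th power.

\begin{theorem}\label{thm6}
Let $4\le k\le Q+1$. Divide a family of $q+2$ vectors of $V=\F_q^k$ into parts
$D$ and $S$, where $\#D=k-3$ and $S$ spans $V$. Then some $k$ of the vectors, at
least $k-4$ of them in $D$, are dependent.
\end{theorem}

\begin{proof}
Suppose not. The images $\bar w$ of the $w\in S$ in
$V/\langle D\rangle=\F_q^3$ form a plane arc of size $s=q+2-t$, where $t=k-3$ and
$1\le t\le Q-2$. Let $\ell_w$ be the line $\bar w\cdot Z=0$. Each of these lines
meets the others in $s-1>Q$ distinct points. Put
$$
L=\prod_{w\in S}\bar w\cdot Z\,,\qquad J=(Z_0^Q,Z_1^Q,Z_2^Q):L\,.
$$
We obtain contradictory bounds on the dimension of the part $J_{t-2}$ of
degree $t-2$ of this ideal.

(a) {\em For $b\in V^*$ and $y\in S$, there is a form $u_y$ of degree $Q$ on
$\ell_y$ such that $u_y(\bar y\times\bar w)=b(w)^Q$ for all $w\ne y$ in $S$.}

Our supposition allows Proposition \ref{key} to be applied with $A=D\cup\{y\}$
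and $N=s-1$. Take $h=x^{2j+1}$, apply $b$ and extract square roots. This gives
$$
\sum_i\frac{x_i^j\,b(w_i)^Q}{g'(x_i)}=0\qquad(0\le j\le N-Q-2)\,.
$$
So the polynomial interpolating the values $b(w_i)^Q$ at the $x_i$ has degree at
most $Q$. Homogenize it, and identify $V/\langle A\rangle$ with the subspace
underlying $\ell_y$ by $w\mapsto\bar y\times\bar w$. The resulting identity is
not affected by rescaling $w$.

(b) {\em We have $\dim J_{t-2}\ge t$.}

Applying (a) to the three coordinates of $\bar w$ gives a vector $\Gamma_y$ of
forms on $\ell_y$ with $\Gamma_y(\bar y\times\bar w)=\bar w^{(Q)}$. The equation
$\Gamma_y(Z)\times\bar y^{(Q)}=Z^{(Q)}$ holds at more than $Q$ points of
$\ell_y$, hence on all of it. So $\Gamma_y(Z)\cdot Z^{(Q)}=0$ on $\ell_y$.

Given $b\in V^*$, put
$$
r_y=b(y)^Q\,\Gamma_y+u_y\,\bar y^{(Q)}\,.
$$
At $\bar y\times\bar w=\bar w\times\bar y$, both $r_y$ and $r_w$ take the value
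\begin{equation}\label{eq6.1}
b(y)^Q\,\bar w^{(Q)}+b(w)^Q\,\bar y^{(Q)}\,.
\end{equation}
So the $r_y$ define a section of $\cO(Q)^3$ on the nodal curve $L=0$. As
$H^1(\P^2,\cO(Q-s))=0$ and $s>Q$, it extends uniquely to a vector $r$ of forms
of degree $Q$ on the plane. The form $r\cdot Z^{(Q)}$ vanishes on every
$\ell_y$, and hence
$$
r\cdot Z^{(Q)}=F_bL\,,\qquad F_b\in J_{t-2}\,.
$$

The map $b\mapsto F_b$ is semilinear. If $F_b=0$, then $r$ is a relation among
the $Z_i^Q$, so $r=v\times Z^{(Q)}$ for a constant vector $v$. Comparison with
(\ref{eq6.1}) gives $b(w)^Q=v\cdot\bar w^{(Q)}$ for all $w\in S$. Thus $b$ agrees
on $S$ with a linear form vanishing on $D$. As $S$ spans $V$, the kernel has
dimension at most $3$, and the image has dimension at least $k-3=t$.

(c) {\em We have $\dim J_{t-2}\le t-1$.}

This is clear for $t\le2$, so let $t\ge3$. First, $J_{t-3}=0$. Indeed, suppose
that $FL=r\cdot Z^{(Q)}$ with $r$ of degree $Q-1$. In coordinates for which
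$\ell_y$ is $Z_0=0$, the equation $r_1Z_1^Q+r_2Z_2^Q=0$ holds on $\ell_y$, and it forces
$r_1=r_2=0$ there. So $r$ is a multiple of $\bar y^{(Q)}$ along $\ell_y$. It
therefore vanishes wherever two of the lines meet, hence on every line, and hence
identically.

The quotient by $J$ is Gorenstein, since $J$ is the annihilator of a non-zero
element of an Artinian complete intersection. Its socle degree is
$3Q-3-s=Q+t-5$. By \S\ref{s2}(\ref{stan}), its Hilbert function takes the value
$\binom{t-1}2$ in degrees $t-3$ and $Q-2$, and is at least as large between
them. Consequently
$$
\dim J_{t-2}\le\binom t2-\binom{t-1}2=t-1\,,
$$
contradicting (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After transposing the matrix $B$, we may assume that $k\le m$, so $k\le Q+1$.
Apply Theorem \ref{thm6} to the columns of $(I_k\mid B)$, with $D$ made of $k-3$
columns of $I_k$. The dependent set contains at most four columns of $B$, so its
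determinant is a minor of $B$ of order at most $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
By averaging over sets of $q+2$ columns, we may assume that $n=q+2$. We may also
assume that the rank is $k$. A maximal minor vanishes exactly when the
complementary minor for the dual code does, so we may take $k\le Q+1$.

Choose $D$ and $S$ of the sizes given in Theorem \ref{thm6}. Consider all $k$-sets
of columns having at least $k-4$ members in $D$, together with one $k$-subset of
$S$. There are
$$
\binom s3+(k-3)\binom s4+1<q^5
$$
of them, and one is dependent. This remains true after any permutation of the
columns. Averaging over all permutations gives the result.
\end{proof}

\end{document}
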